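\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem*{prob*}{Problem}
\newtheorem{remk}[thm]{Remark}

\def\ff{\mathbb{F}}

\begin{document}

\title[Orthogonal Latin squares with holes]{A Power Lower Bound for Mutually Orthogonal Latin Squares with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(h^n)$ be the largest number of mutually orthogonal Latin squares with a common partition into $n$ holes of size $h$. For $h=1$, this number has been known since 1960 to exceed a fixed power of $n$. For fixed $h\ge 2$, the best lower bound known to us is $(\log n)^{1/2-\varepsilon}$. We prove that $N(h^n)\ge n^{1/45}$ for every $h$ once $n$ exceeds an absolute constant. We also allow holes of arbitrary sizes. If the order is $v$ and the largest hole has size $H$, then the largest number of squares lies between $(v/H)^{1/60}$ and $v/H$, provided that $v/H$ exceeds an absolute constant.
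\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a set of $v$ elements, partitioned into nonempty subsets called \emph{holes}. A \emph{holey Latin square} is an $X\times X$ array with the following properties. The cell $(x,y)$ is empty if $x$ and $y$ belong to the same hole, and it holds one element of $X$ otherwise. Row $x$ and column $x$ each contain exactly the elements outside the hole of $x$, once each. Two such squares are \emph{orthogonal} if superimposing them produces each ordered pair of elements from different holes exactly once. Pairwise orthogonal holey Latin squares are called HMOLS. They are a standard input to recursive constructions of designs, because a hole is allowed to have a size for which the corresponding subsquares do not exist.

The multiset $T$ of hole sizes is the \emph{type}, and $v$ is its \emph{order}. We use exponential notation, so that $h^1 1^m$ means one hole of size $h$ and $m$ holes of size $1$. For a type $T$ with at least two holes, let $N(T)$ be the largest number of HMOLS of type $T$. For an integer $n\ge2$, let $N(n)$ be the largest number of ordinary mutually orthogonal Latin squares (MOLS) of order $n$.

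Squares of type $1^n$ are the same thing as idempotent Latin squares, and $N(1^n)\ge N(n)-1$. Chowla, Erd\H{o}s and Straus~\cite{CES} proved that $N(n)$ grows at least like a power of $n$. After further work, notably by Wilson~\cite{Wil}, Beth~\cite{Beth} obtained $N(n)\ge n^{1/14.8}$ for all large $n$.

Much less is known when every hole has size $h\ge2$. The direct product gives $N(h^n)\ge\min\{N(h),N(n)-1\}$, but this bound never exceeds $h-1$. Dinitz and Stinson~\cite{DS} constructed HMOLS over finite fields, and the existence of a small number of squares has since been studied in detail; see, for example, \cite{ABG}. Bailey, del Valle and Dukes~\cite{BdVD} combined difference matrices with estimates for higher cyclotomic numbers to show that
\begin{equation}
\label{eq:BdVD}
N(h^n)\ge(\log n)^{1/\delta}\qquad\text{for every $\delta>2$ and all $n>n_0(h,\delta)$.}
\end{equation}
To our knowledge this is the best general bound. The logarithm appears because the cyclotomic estimates require a field whose size is at least exponential in the number of squares. Since the trivial upper bound is $n-2$, their work leaves the following problem.

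\begin{prob*}
Does the theorem of Chowla, Erd\H{o}s and Straus extend to squares with holes? That is, for fixed $h\ge2$, is $N(h^n)$ at least a positive power of $n$ for all large $n$?
\end{prob*}

We show that the answer is yes, with an exponent and a threshold that are independent of $h$. Our theorems transfer any existence bound for MOLS to HMOLS. For $k\ge1$, call an integer $M$ \emph{admissible for $k$} if
\[
M\ge 25(k+2)^2\qquad\text{and}\qquad N(m)\ge k+1\ \text{ for all } m\ge M.
\]
By Beth's theorem, $\lceil (k+1)^{14.8}\rceil$ is admissible when $k$ is large.

\begin{thmA}[= Theorem~\ref{thm:equal}]
\label{thmA}
Let $M$ be admissible for $k$. There exist $k$ HMOLS of type $h^n$ if
\[
nh\ge 200M^2\max\{h,\,5(k+2)\}^2 .
\]
They also exist for every $h\ge1$ if $n\ge200M^3$.
\end{thmA}

The second theorem does not require the holes to have equal sizes.

\begin{thmA}[= Theorem~\ref{thm:general}]
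\label{thmB}
Let $M$ be admissible for $k$, and let $T$ be a type of order $v$ whose largest hole has size $H$. There exist $k$ HMOLS of type $T$ in each of the following cases\textup{:}
\begin{enumerate}
\item[(i)] $v\ge 12800\,M^4H$\textup{;}
\item[(ii)] $v\ge16MH$ and $v\ge 3\cdot10^7M^6$.
\end{enumerate}
\end{thmA}

Inserting Beth's bound gives explicit exponents.

\begin{corA}
\label{corC}
There is an absolute constant $n_0$ with the following properties.
\begin{enumerate}
\item[(i)] If $n\ge n_0$, then $N(h^n)\ge n^{1/45}$ for every $h\ge1$. If also $h\le n^{1/32}$, then $N(h^n)\ge n^{1/32}$.
\item[(ii)] Let $T$ have order $v$ and largest hole size $H$, and put $\rho=v/H$. If $\rho\ge n_0$, then
\[
\rho^{1/60}\le N(T)<\rho-1 .
\]
If also $H\ge2\rho^5$, then $N(T)\ge\frac12\rho^{1/14.8}$.
\end{enumerate}
\end{corA}

Thus $\log N(T)$ has the same order of magnitude as $\log(v/H)$, uniformly over all types with $v/H\ge n_0$. We do not claim that the exponents are optimal. The best exponent is unknown even for the type $1^n$.

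\begin{remk}
Better ratios $v/H$ are known when $k$ is fixed and $v$ tends to infinity. Dukes and van Bommel~\cite{DvB} obtain a ratio of order $k^2$ for a single large hole. The decomposition theorem of Barber, K\"uhn, Lo, Osthus and Taylor~\cite{BKLOT}, together with a theorem of Montgomery~\cite{Mon}, gives a ratio of order $k^3$ for arbitrary holes. These results require $v$ to exceed a threshold for which they give no bound polynomial in $k$, so they do not answer the Problem. All the conditions in Theorem~\ref{thmB} are polynomial in $k$.
\end{remk}

The usual way to obtain the type $h^n$ from a linear space is to replace each of $n$ points by a hole. Every line then needs an ingredient all of whose holes have size $h$, which is the original problem again. We instead take a linear space on all $hn$ points and draw each hole \emph{inside a line}, using a different line for each hole. Every line then sees at most one hole of size $h$, and ingredients with only one such hole can be built with polynomial size.

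For example, take six vertical lines of the affine plane over $\ff_7$ and split them into three pairs. Match the points of the first pair along lines of slope $0$, those of the second along lines of slope $1$, and those of the third along lines of slope $2$. This divides $42$ points into $21$ holes of size $2$, no two of which lie on the same line. The type $2^{21}$ is thereby reduced to the types $2^11^4$, $1^6$ and $1^7$.

The paper is arranged as follows. Section~\ref{sec:prelim} translates HMOLS into arrays and recalls the classical constructions that we need, including the linear space construction of Bose, Shrikhande and Parker~\cite{BSP}. Section~\ref{sec:key} builds the ingredients with one nontrivial hole, using Wilson's construction, and proves a covering lemma in the affine plane. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:proof}. Section~\ref{sec:app} deduces Corollary~\ref{corC} and a result on subsquares. Apart from Bertrand's postulate, the only result used without proof is Beth's theorem.

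\section{Preliminaries}
\label{sec:prelim}

Until the end of Section~\ref{sec:proof}, we fix $k\ge1$ and an integer $M$ admissible for $k$, and we put $r=k+2$. Thus $M\ge25r^2\ge225$. We write $[m]=\{1,\dots,m\}$.

Call a partition of $X$ into holes \emph{realizable} if there is a set $\mathcal A\subseteq X^r$ with the following property. For all positions $i\ne j$ and all $x,y\in X$,
\begin{equation}
\label{eq:array}
\#\{\mathbf a\in\mathcal A : a_i=x,\ a_j=y\}=
\begin{cases}
0&\text{if $x$ and $y$ lie in the same hole,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
This depends only on the type. It is equivalent to the existence of $k$ HMOLS $L_1,\dots,L_k$, where the tuples are $(x,y,L_1(x,y),\dots,L_k(x,y))$. A partition with a single hole is realized by the empty set.

Similarly, $k$ MOLS on $X$ are equivalent to an \emph{orthogonal array} with $r$ positions, that is, a set of tuples for which all the counts in~\eqref{eq:array} equal $1$. A realization of the type $1^m$ is obtained from an orthogonal array containing all the constant tuples by deleting those tuples, and conversely.

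We first record the necessary condition, which is standard; compare~\cite{Hor}.

\begin{lem}
\label{lem:upper}
If a realizable type of order $v$ has at least two holes, and one of them has size $H$, then $v>(k+1)H$.
\end{lem}

\begin{proof}
Let $U$ be a hole of size $H$ and let $x\notin U$. Fewer than $v$ tuples have first entry $x$. For each of the other $r-1$ positions, exactly $H$ of these tuples have an element of $U$ in that position. No tuple has two entries in $U$, so $(r-1)H<v$.
\end{proof}

The next two lemmas are classical.

\begin{lem}
\label{lem:basic}
\begin{enumerate}
\item[(i)] The type $1^m$ is realizable if $m\ge M$, and also if $m$ is a prime with $m\ge r$.
\item[(ii)] The type $h^n$ is realizable if $h\ge M$ and $n\ge M$.
\item[(iii)] If one hole of a realizable partition is subdivided according to a realizable type, then the resulting partition is realizable.
\end{enumerate}
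\end{lem}

\begin{proof}
(i) If $m\ge M$, take an orthogonal array of order $m$ with $r+1$ positions. The $m$ tuples with a given last entry differ from one another in every other position. Delete the last position, and permute the symbols in each remaining position so that these $m$ tuples become constant. Then delete them.

If $m\ge r$ is prime, choose distinct $x_1,\dots,x_r\in\ff_m$ and take the tuples $(a+bx_i)_{i\le r}$ with $a\in\ff_m$ and $b\in\ff_m^\times$.

(ii) Take all tuples $((a_i,b_i))_{i\le r}$, where $\mathbf a$ runs over a realization of $1^n$ and $\mathbf b$ runs over an orthogonal array of order $h$.

(iii) Take the union of the two sets of tuples.
\end{proof}

\begin{lem}[cf.~\cite{BSP}]
\label{lem:linear}
Let $X$ be partitioned into holes. Let $\mathcal B$ be a family of subsets of $X$ such that any two distinct points lie in exactly one member of $\mathcal B$. If the partition induced on each $B\in\mathcal B$ is realizable, then so is the partition of $X$.
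\end{lem}

\begin{proof}
Choose a realization $\mathcal A_B\subseteq B^r$ for each $B$, and take the union. A pair $(x,y)$ from a single hole occurs in no $\mathcal A_B$; this includes the case $x=y$. A pair from different holes lies in a unique $B$, and it occurs exactly once in any two given positions of $\mathcal A_B$.
\end{proof}

Note that a member of $\mathcal B$ may contain some holes entirely while meeting others in a single point. We shall always take $X$ to be a subset of an affine plane, and $\mathcal B$ to consist of the intersections of $X$ with the lines that meet it in at least two points.

Finally, we state the bound for MOLS that is used in Section~\ref{sec:app}.

\begin{thm}[Beth~\cite{Beth}]
\label{thm:beth}
For all sufficiently large $m$, one has $N(m)\ge m^{1/14.8}$.
\end{thm}

\section{Key Ingredients}
\label{sec:key}

The following lemma is a form of Wilson's construction~\cite{Wil} in which the subarrays are left empty; see also Brouwer and van Rees~\cite{BvR}. We include a proof because we need every remaining point to be a hole of size $1$.

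\begin{lem}
\label{lem:wilson}
Let $t$ be a prime, let $m\ge M$, and let $1\le u_1,\dots,u_\ell\le t$ with $r+\ell\le t$. Then the type consisting of holes of sizes $u_1,\dots,u_\ell$ and $mt$ further holes of size $1$ is realizable.
\end{lem}

\begin{proof}
Choose distinct $x_1,\dots,x_{r+\ell}\in\ff_t$ and subsets $S_e\subseteq\ff_t$ with $|S_e|=u_e$. The point set is the disjoint union of $\ff_t\times[m]$ and the sets
\[
U_e=\{\infty_{e,y}: y\in S_e\},\qquad 1\le e\le\ell .
\]
The holes are the sets $U_e$ and the single points of $\ff_t\times[m]$.

Fix $(a,b)\in\ff_t^2$, and put
\[
y_i=a+bx_i\quad(1\le i\le r+\ell),\qquad J=\{\infty_e: y_{r+e}\in S_e\}.
\]
Since $m+|J|\ge M$, Lemma~\ref{lem:basic}(i) provides an orthogonal array on the symbols $[m]\sqcup J$ that contains every constant tuple. Delete the constant tuples with symbol in $J$. If $b=0$, delete the other constant tuples as well. In each remaining tuple, replace an entry $z\in[m]$ in position $i$ by $(y_i,z)$, and replace an entry $\infty_e$ by $\infty_{e,y_{r+e}}$. Let $\mathcal A$ consist of the tuples obtained from all $(a,b)$.

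We check~\eqref{eq:array} in positions $i\ne j$, using the fact that any two of the values $y_1,\dots,y_{r+\ell}$ can be prescribed by exactly one choice of $(a,b)$.

For a pair $((y,z),(y',z'))$, the conditions $y_i=y$ and $y_j=y'$ determine $(a,b)$. The corresponding array has exactly one tuple with entries $z,z'$ in positions $i,j$. This tuple was deleted precisely when $z=z'$ and $b=0$, that is, when $(y,z)=(y',z')$.

For a pair $((y,z),\infty_{e,y'})$, the conditions $y_i=y$ and $y_{r+e}=y'$ determine $(a,b)$. The unique tuple with entries $z,\infty_e$ is not constant, so it was kept. The reversed pair is treated in the same way.

For a pair $(\infty_{e,y},\infty_{e',y'})$ with $e\ne e'$, the conditions $y_{r+e}=y$ and $y_{r+e'}=y'$ determine $(a,b)$, and again the unique tuple was kept. If $e=e'$, the pair could only come from a constant tuple with symbol $\infty_e$, and all of these were deleted.
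\end{proof}

We use it to obtain ingredients with one nontrivial hole, of every order beyond a polynomial bound.

\begin{cor}
\label{cor:onehole}
Let $h\ge1$ and put $h^*=\max\{h,5r\}$. The type $h^11^{s-h}$ is realizable for every $s\ge2(M+1)h^*$.
\end{cor}

\begin{proof}
Choose primes $t$ and $q$ with $h^*\le t\le2h^*$ and $r\le q<2r$. Write
\[
s-h=mt+\alpha q+\beta,\qquad 0\le\alpha q+\beta<t,\qquad 0\le\beta<q ,
\]
with integers $m,\alpha,\beta\ge0$. Since $s\ge(M+1)t$ and $h\le t$, we have $m\ge M$.

Apply Lemma~\ref{lem:wilson} with one hole of size $h$, with $\alpha$ holes of size $q$, and with $\beta$ holes of size $1$. This is allowed, because $r\ge3$ and $t\ge5r$ give
\[
r+\ell=r+1+\alpha+\beta\le 3r+\frac t3\le t .
\]
Now subdivide the $\alpha$ holes of size $q$ into single points, using parts (i) and (iii) of Lemma~\ref{lem:basic}.
\end{proof}

For holes of unequal sizes, we need a subset of a plane that has prescribed sizes on the vertical lines and at least $M$ points on every other line. Independent random subsets, with a union bound over all lines, would cost a factor depending on the order of the plane. We avoid this by using randomly translated intervals, so that nearby lines can be treated together. From now on, put
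\[
Q=12800\,M^4 .
\]

\begin{lem}
\label{lem:cover}
Let $t$ be a prime, and let $g_0,\dots,g_{n-1}$ be positive integers with sum $v$. Suppose that
\begin{enumerate}
\item[(a)] $n\le t$, and $g_i\le t$ for every $i$\textup{;}
\item[(b)] $8M\le v/t<16M$\textup{;}
\item[(c)] the sum of those $g_i$ that are at most $t/(4Q)$ is at most $t/4$.
\end{enumerate}
Then, after reordering the $g_i$, there are sets $A_i\subseteq\ff_t$ with $|A_i|=g_i$ such that every nonvertical line of $\ff_t^2$ contains at least $M$ points of $\bigcup_i\{i\}\times A_i$.
\end{lem}

\begin{proof}
Reorder so that $g_i>t/(4Q)$ exactly when $i<n'$. By (b) and (c),
\[
1\le n'\le 4Qv/t<64MQ .
\]
Choose $c_0,\dots,c_{n-1}\in\ff_t$ independently and uniformly at random, and let
\[
A_i=\{c_i,c_i+1,\dots,c_i+g_i-1\}.
\]

Put $w=\lfloor t/(8Qn')\rfloor+1$. Split $\{0,\dots,t-1\}$ into $\lceil t/w\rceil$ intervals, each containing at most $w$ integers. We have
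\[
\lceil t/w\rceil\le 8Qn'<512MQ^2 .
\]
The products of two such intervals divide the parameters $(a,b)$ of the lines $y=a+bx$ into at most $(512MQ^2)^2<10^{22}M^{18}$ boxes.

Fix a box, and let $(a_0,b_0)$ be its lower left corner. Put $d=(w-1)n'$, so that $d\le t/(8Q)$. For every $(a,b)$ in the box and every $i<n'$,
\[
a+bi\in I_i:=a_0+b_0i+\{0,1,\dots,d\}\pmod t .
\]
Let $Y$ be the number of indices $i<n'$ with $I_i\subseteq A_i$. Every line in the box contains at least $Y$ of the chosen points.

The events $I_i\subseteq A_i$ are independent. Since $d<g_i/2$ for $i<n'$, their probabilities satisfy
\[
p_i\ge\frac{g_i-d}{t}\ge\frac{g_i}{2t}.
\]
By (b) and (c), it follows that $\sum_{i<n'}p_i\ge(v-t/4)/(2t)\ge4M-1/8$. Markov's inequality now gives
\[
\Pr(Y<M)\le 2^M\,\mathbb E\big(2^{-Y}\big)=2^M\prod_{i<n'}\Big(1-\frac{p_i}2\Big)\le 2^Me^{-2M+1/16}<e^{-M}.
\]
For $M\ge225$ we have $10^{22}M^{18}<e^M$. Hence, with positive probability, $Y\ge M$ for all boxes at once.
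\end{proof}

\section{Proof of the Main Results}
\label{sec:proof}

We begin with holes of equal size.

\begin{thm}
\label{thm:equal}
Put $h^*=\max\{h,5r\}$. The type $h^n$ is realizable if $nh\ge200M^2(h^*)^2$. It is realizable for every $h\ge1$ if $n\ge200M^3$.
\end{thm}

\begin{proof}
The case $h=1$ is covered by Lemma~\ref{lem:basic}(i), so let $h\ge2$. Put $v=nh$, and suppose first that $v\ge200M^2(h^*)^2$. Then $\sqrt v\ge14Mh^*$. Choose a prime $p$ with $2\sqrt v\le p\le4\sqrt v$, and let $c=\lceil n/p\rceil$. We have $p\ge2M$, and also
\begin{equation}
\label{eq:columns}
ch\le\frac vp+h\le\frac{\sqrt v}2+h\le p
\end{equation}
and
\begin{equation}
\label{eq:full}
(c-2)h\ge\frac{\sqrt v}4-2h\ge\Big(\frac72M-2\Big)h^*\ge2(M+1)h^* .
\end{equation}
In particular, $c\ge3$.

We claim that
\[
n=b_0+\dots+b_{c-1},\qquad M\le b_i\le p,
\]
for some integers $b_i$, at most two of which differ from $p$. Indeed, $n=(c-1)p+b$ with $1\le b\le p$. If $b\ge M$, this is the required expression. Otherwise replace the last two terms $p$ and $b$ by $p-M$ and $b+M$.

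For $0\le i<c$ and $0\le j<b_i$, define
\[
U_{i,j}=\{(x,\,ix+j): ih\le x<(i+1)h\}\subseteq\ff_p^2 .
\]
By~\eqref{eq:columns}, different values of $i$ use disjoint sets of vertical lines. For a fixed $i$, the sets $U_{i,j}$ lie on distinct parallel lines. So the $U_{i,j}$ are $n$ disjoint sets of size $h$. Let $X$ be their union, and take them as the holes. We examine the partition induced on each line.

A vertical line that meets $X$ contains $b_i\ge M$ of its points, for some $i$. These points lie in different holes. The induced type is $1^{b_i}$, which is realizable.

Now let $L$ be a nonvertical line and put $s=|L\cap X|$. If $b_i=p$, then all $h$ vertical lines with $ih\le x<(i+1)h$ are contained in $X$. Hence~\eqref{eq:full} gives
\[
s\ge(c-2)h\ge2(M+1)h^* .
\]
The line $L$ meets $U_{i,j}$ in at most one point unless $L$ is the line $y=ix+j$, in which case it contains $U_{i,j}$. Since $c\le p$ and $b_i\le p$, this happens for at most one pair $(i,j)$. The induced type is therefore $1^s$ or $h^11^{s-h}$. These are realizable by Lemma~\ref{lem:basic}(i) and Corollary~\ref{cor:onehole}, respectively.

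Lemma~\ref{lem:linear} now proves the first assertion.

Suppose next that $n\ge200M^3$. If $h\ge M$, apply Lemma~\ref{lem:basic}(ii). If $h<M$, then
\[
(h^*)^2/h\le\max\{h,25r^2\}\le M,
\]
so $nh\ge200M^2(h^*)^2$ and the first assertion applies.
\end{proof}

For general types we collect the holes into larger sets. A \emph{pack} is a nonempty collection of holes, and its \emph{size} is the number of points that they contain. A pack is \emph{realizable} if the type formed by its holes is realizable. In particular, a pack consisting of one hole is realizable.

\begin{prop}
\label{prop:packs}
Suppose that the holes of a type $T$ can be divided into realizable packs whose sizes satisfy conditions \textup{(a)--(c)} of Lemma~\ref{lem:cover} for some prime $t$. Then $T$ is realizable.
\end{prop}

\begin{proof}
Take the sets $A_i$ from Lemma~\ref{lem:cover}, and identify the points of the $i$th pack with $\{i\}\times A_i$. On a vertical line that meets the point set, the induced partition is that of a pack. On any other line, it has type $1^s$ with $s\ge M$, because every hole is contained in a vertical line. Apply Lemmas~\ref{lem:basic}(i) and~\ref{lem:linear}.
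\end{proof}

\begin{thm}
\label{thm:general}
A type $T$ of order $v$ with largest hole size $H$ is realizable in each of the following cases\textup{:}
\begin{enumerate}
\item[(i)] $v\ge QH$\textup{;}
\item[(ii)] $v\ge16MH$ and $v\ge3\cdot10^7M^6$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases, choose a prime $t$ with
\[
\frac v{16M}<t\le\frac v{8M}.
\]
This gives condition (b) of Lemma~\ref{lem:cover}. Call a hole \emph{small} if its size is at most $t/(4Q)$, and \emph{large} otherwise.

We first divide the small holes into packs. Add small holes to a pack one at a time until its size is at least $t/4$, and then start a new pack. Each completed pack has size between $t/4$ and $t/2$. Its size is therefore less than $v$, and it is at least $Q$ times the size of the largest hole in the pack.

The small holes that remain have total size less than $t/4$. Make each of them a pack by itself, which produces fewer than $t/4$ packs. However the large holes are divided into packs, these remaining small holes are the only packs of size at most $t/(4Q)$. Thus condition (c) holds. It remains to divide up the large holes, to check that all packs are realizable, and to verify (a).

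\smallskip
(i) We use strong induction on $v$. Each completed pack of small holes satisfies the hypothesis of (i) and has order less than $v$, so it is realizable.

Put $R=200M^3$, so that $Q=64MR$. Then
\begin{equation}
\label{eq:RH}
t>\frac{QH}{16M}=4RH .
\end{equation}
For each size of large hole, form as many packs as possible consisting of exactly $R$ holes of that size. These packs are realizable by Theorem~\ref{thm:equal}. Make each remaining large hole a pack by itself. By~\eqref{eq:RH}, all these packs have size at most $RH<t$.

There are now four kinds of packs, and we count each kind.
\begin{itemize}
\item Completed packs of small holes number at most $4v/t<64M\le R<t/4$.
\item Single small holes number fewer than $t/4$.
\item Packs of $R$ large holes number at most $v/R<16Mt/R<t/4$.
\item Single large holes number fewer than $RH<t/4$, because there are at most $H$ possible sizes and fewer than $R$ holes of each size remain.
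\end{itemize}
Hence there are fewer than $t$ packs. Condition (a) holds, and Proposition~\ref{prop:packs} completes the induction.

\smallskip
(ii) The completed packs of small holes are realizable by (i). Make each large hole a pack by itself. Its size is at most $H\le v/(16M)<t$.

The completed packs and the large holes all have size greater than $t/(4Q)$. Their total number is therefore at most
\[
4Qv/t<64MQ=819200\,M^5 .
\]
On the other hand, $t>v/(16M)\ge1875000\,M^5$. So these packs number fewer than $t/2$. Together with the single small holes, there are fewer than $t$ packs. Proposition~\ref{prop:packs} applies again.
\end{proof}

\section{Application: Explicit Exponents and Prescribed Subsquares}
\label{sec:app}

We now let $k$ vary. By Theorem~\ref{thm:beth}, the integer
\[
M_k=\lceil(k+1)^{14.8}\rceil
\]
is admissible for all large $k$. All implied constants in this section are absolute.

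\begin{proof}[Proof of Corollary~\ref{corC}]
(i) Take $k=\lceil n^{1/45}\rceil$. Then $200M_k^3=O(n^{44.4/45})$, which is at most $n$ when $n$ is large. The second assertion of Theorem~\ref{thmA} gives $N(h^n)\ge k$ for every $h$.

If $h\le n^{1/32}$, take instead $k=\lceil n^{1/32}\rceil$. Then $h\le5(k+2)$, and
\[
200M_k^2\cdot25(k+2)^2=O(n^{31.6/32}).
\]
This is at most $nh$ when $n$ is large, so the first assertion of Theorem~\ref{thmA} applies.

(ii) The upper bound is Lemma~\ref{lem:upper}. For the lower bound, take $k=\lceil\rho^{1/60}\rceil$. Then $12800M_k^4=O(\rho^{59.2/60})$, which is at most $\rho$ when $\rho$ is large. Theorem~\ref{thmB}(i) gives $N(T)\ge k$.

Finally, suppose that $H\ge2\rho^5$, so that $v\ge2\rho^6$. Put
\[
M=\lfloor\rho/16\rfloor,\qquad k=\lfloor M^{1/14.8}\rfloor-1 .
\]
When $\rho$ is large, $M$ is admissible for $k$ and $k\ge\frac12\rho^{1/14.8}$. Moreover, $v\ge16MH$ and
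\[
3\cdot10^7M^6\le\frac{3\cdot10^7}{16^6}\,\rho^6<2\rho^6\le v .
\]
Theorem~\ref{thmB}(ii) now applies.
\end{proof}

\begin{remk}
Any improvement of Theorem~\ref{thm:beth} carries over. Suppose that $N(m)\ge m^\theta$ for all large $m$, where $0<\theta\le1/2$. Then some $M=O(k^{1/\theta})$ is admissible. Up to constant factors, the same argument gives the lower bounds $n^{\theta/3}$ for $N(h^n)$ uniformly in $h$, $n^{\theta/(2+2\theta)}$ for fixed $h$, and $(v/H)^{\theta/4}$ for arbitrary types, when $n$ or $v/H$ is large.
\end{remk}

Filling the holes produces ordinary MOLS with prescribed disjoint subsquares.

\begin{cor}
Let $k$ be sufficiently large. Let $X_1,\dots,X_n$ be disjoint nonempty subsets of a set $X$, with $|X|\ge k^{60}\max_i|X_i|$. Suppose that a list of $k$ MOLS is given on each $X_i$. Then there are $k$ MOLS on $X$ whose restrictions to $X_i\times X_i$ are the given squares, for every $i$.
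\end{cor}

\begin{proof}
Take as holes the sets $X_i$ and the remaining single points of $X$. For large $k$ we have $12800M_k^4\le k^{60}$, so this partition is realizable by Theorem~\ref{thmB}(i). To a realization, add the orthogonal array of the given squares on each $X_i$, and the constant tuple on each remaining point. The result is an orthogonal array on $X$ with the required subarrays.
\end{proof}

\end{document}
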